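# The absence of transient modes and inertial manifolds in lattices of coupled quadratic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computations of covariant Lyapunov vectors (CLVs) for a ring of 256 diffusively coupled quadratic maps have found no decomposition of the tangent space into physical and transient modes, and the reason has remained open. We prove that no such decomposition exists on the global attractor, and we trace the obstruction to the critical point of the map. Consider the map $r(1/4-u^2)$ with $2<r<2\sqrt2$, any number of sites $N\ge10$, and any diffusion strength for which the coupling matrix is invertible. The lattice has no inertial manifold of dimension less than $N$, either smooth or given as a Lipschitz graph over the leading Fourier modes. If the critical point is not periodic, as is the case at $r=2.8$, the Oseledets splitting is not dominated at any index. The threshold $r=2$ is sharp. With weak noise, if $m$ sites can be critical together, the tangent space of typical orbits does not decouple at any of the last $m-1$ indices. We also find the exact maxima, over all orbits, of the leading Lyapunov exponent and of the sum of the exponents.

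> Diffusion smooths out fine structure, so one may hope to describe a large chaotic system exactly by keeping only its coarse variables. We show that this hope fails for a standard model of spatiotemporal chaos. The fold that makes a map chaotic also multiplies spatial patterns together, and products of long waves generate every shorter wave. As a result, a smooth reduced description of all the long-time states must keep every variable. The same fold mixes the directions in which small perturbations grow and decay.

## I. Introduction

Driven, spatially extended systems often have many more variables than their long-time dynamics appear to need [1]. In favorable cases the attractor lies on an inertial manifold, which provides an exact reduced description [2].

The CLVs [3] offer a practical way to look for such a reduction. Yang *et al.* [4] and Takeuchi *et al.* [5] found that the tangent spaces of several dissipative systems separate into entangled physical modes and isolated transient modes. They conjectured that the physical modes give a local linear description of the inertial manifold at every point of the global attractor.

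Coupled map lattices [6] are a natural test of this picture. A decomposition has been reported for tent maps [5,7], but Raj and Paul [8] found none for quadratic maps at any parameter value they tried. They suggested that the quadratic nonlinearity might be responsible, and they asked what a system needs for its tangent space to split. They also approximated the Lyapunov spectrum by $\lambda_k=\lambda_1+\ln|\Lambda_k|$, where $\Lambda_k$ are the coupling eigenvalues and $\lambda_1$ must be measured. This approach has since been extended to longer coupling ranges [9].

These findings are numerical or heuristic. The closest rigorous results known to us are parabolic equations whose nonlinearities are designed to rule out an inertial manifold [10,11].

Our aim is to give proofs for the quadratic lattice itself, at arbitrary size. The obstructions without noise concern the global attractor, which every inertial manifold must contain. It may be larger than the attractor sampled by one simulation, so we also treat typical orbits in the presence of noise.

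Section II defines the lattice and the tests for a decomposition. Section III gives the results on invariant manifolds, Lyapunov exponents, and CLVs, in that order. Section IV states our conclusions and what remains open.

## II. Approach

The local dynamics are given by

$$f(u)=r\left(\tfrac14-u^2\right),\qquad 0<r<2\sqrt2. \tag{1}$$

The critical point $u=0$ has orbit $c_n=f^n(0)$, with $c_1=r/4$ and $c_2=c_1(1-r^2/4)>-c_1$. Set $L=\sqrt{1+r^2}-1$, so that $0<L<2$ and $r^2=L(L+2)$. The positive fixed point is $x_*=L/(2r)$, and $f'(x_*)=-L$. The value $r=2.8$ used in Ref. [8] gives $L\approx1.973$.

### A. Diffusive Coupling

On a ring of $N\ge3$ sites, nearest-neighbor coupling of strength $0<\epsilon\le1$ gives

$$u_i^{(n+1)}=(1-\epsilon)f(u_i^{(n)})+\frac{\epsilon}{2}\left[f(u_{i+1}^{(n)})+f(u_{i-1}^{(n)})\right]. \tag{2}$$

We write this as $u^{(n+1)}=F(u^{(n)})$, with $F(u)=Af(u)$. Unless Eq. (2) is specified, $A$ may be any circulant matrix with nonnegative entries and unit row sums. This includes the couplings of Ref. [9].

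The eigenvectors of $A$ are the Fourier modes. We write $\hat\Lambda_q$ for the eigenvalue at integer wavenumber $q$, and $\Lambda_k$ for the eigenvalues sorted by decreasing modulus. For Eq. (2),

$$\hat\Lambda_q=1-\epsilon+\epsilon\cos(2\pi q/N).$$

We assume throughout that $A$ is invertible, since otherwise one step confines the lattice to a hyperplane. At $N=256$ the only rational values excluded are $\epsilon=1/2$ and $\epsilon=1$.

Let $\mathbf 1=(1,\dots,1)$. The Jacobian at the uniform fixed point $x_*\mathbf1$ is $-LA$. Its unstable subspace $U$ is spanned by the modes with $L|\hat\Lambda_q|>1$. We will use the condition that the longest wave is unstable,

$$L|\hat\Lambda_1|>1. \tag{3}$$

Then $U$ contains $\mathbf1$, $(\cos\vartheta_i)$ and $(\sin\vartheta_i)$, where $\vartheta_i=2\pi i/N$. For Eq. (2), this condition holds whenever $r>2$ and $N\ge10$, because $L\hat\Lambda_1>(\sqrt5-1)\cos(\pi/5)=1$.

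The box $[-c_1,c_1]^N$ is mapped into the smaller box $Q=[c_2,c_1]^N$. The *global attractor* is $\mathcal A=\bigcap_{n\ge0}F^n(Q)$. It consists of the points that have a complete orbit, forward and backward, in the box.

By an *invariant manifold* we mean a manifold $\mathcal M\supset\mathcal A$ without boundary, such that $F$ maps a neighborhood of $\mathcal A$ in $\mathcal M$ into $\mathcal M$. We consider two standard classes of dimension $k$:

1. Arbitrary $C^1$ submanifolds of $\mathbb R^N$.
2. Graphs of Lipschitz maps from an open subset of $P_k$ to $P_k^\perp$, where $P_k$ is the real span of the first $k$ modes and $|\Lambda_k|>|\Lambda_{k+1}|$.

An inertial manifold must also attract orbits exponentially, but we will not need this property.

### B. Covariant Lyapunov vectors

Perturbations evolve under the Jacobian $J(u)=-2rA\,\mathrm{diag}(u)$. Let $J_n(u)$ be the Jacobian of $F^n$, with singular values $\sigma_1\ge\dots\ge\sigma_N$.

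Consider an ergodic state with $\lambda_k>\lambda_{k+1}$. The first $k$ CLVs span a fast subspace $E^{\rm f}$, determined by the past of the orbit. The others span a slow subspace $E^{\rm s}$, determined by its present and future.

A decomposition with $k$ physical modes is tested in two ways [5]. First, the smallest angle $\theta_k$ between these subspaces must stay away from zero [12]. Second, the splitting must be dominated, meaning that growth in the two subspaces is uniformly exponentially separated. Domination on a compact invariant set implies that, for some $C$ and $\rho<1$,

$$\sigma_{k+1}(J_n(u))\le C\rho^n\,\sigma_k(J_n(u))\quad\text{for all } u \text{ and } n. \tag{4}$$

Bochi and Gourmelon [13] proved the converse for continuous invertible matrix cocycles over a homeomorphism of a compact space. In that setting, Eq. (4) yields a continuous invariant dominated splitting.

We call the index $k$ *dominated* if Eq. (4) holds. The inequality is satisfied when $J_n=0$, so a vanishing Jacobian does not by itself contradict it.

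## III. Results

### A. Spatiotemporal Dynamics of the Lattice

We first show that, for $r>2$, the attractor carries every unstable pattern to the critical state $u=0$. Let $\psi(x)=\sqrt{1/4-x/r}$ be the positive inverse branch of $f$. Set $x_n=c_n$ and $x_{-n}=\psi^n(0)$ for $n\ge0$.

**Lemma 1.** *Let $r>2$ and $w\in U$. For small $t$ there are complete orbits $u^{(n)}(t)$ in $\mathcal A$ such that $u^{(0)}(t)=tw+o(t)$, and $u^{(n)}(t)\to x_n\mathbf1$ for each fixed $n$ as $t\to0$.*

*Proof.* Since $c_1>1/2$, the decreasing function $\psi$ maps $[0,c_1)$ into $(0,1/2]$. The even and odd terms of $x_{-n}$ are therefore monotone, and they converge to positive points of period at most two. A true two-cycle $\{x,y\}$ of $f$ satisfies $x+y=1/r$ and $xy=1/r^2-1/4<0$. Hence $x_{-n}\to x_*$, at the rate $L^{-n}$.

The unstable manifold theorem [14] gives a smooth disk $\mathcal W$ through $x_*\mathbf1$, tangent to $U$. It consists of the nearby points whose backward orbits converge exponentially to $x_*\mathbf1$. The fixed point is interior to the box, so $\mathcal W$ and its forward images lie in $\mathcal A$. Moreover, $x_{-n}\mathbf1\in\mathcal W$ for large $n$.

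Write the tangent space of $\mathcal W$ at $x_{-n}\mathbf1$ as the graph of $\Gamma_n:U\to U^\perp$. Then $\Gamma_n\to0$. The Jacobian at a uniform state is a multiple of $A$, so $\Gamma_{n+1}=A^{-1}\Gamma_nA$. This recursion increases the modulus of every nonzero Fourier entry. Thus $\Gamma_n=0$, and the tangent space is $U$.

Finally, $F^n$ sends $x_{-n}\mathbf1$ to $0$. Its derivative there is a nonzero multiple of $A^n$, which maps $U$ onto $U$. A suitable curve in $\mathcal W$ through $x_{-n}\mathbf1$ gives the required orbits. ∎

**Theorem 1.** *If $r>2$ and Eq. (3) holds, there is no invariant manifold of dimension $k<N$ in either class.*

*Proof.* Since $c_2<0$, $f$ maps $[c_2,c_1]$ onto itself. Thus $x\mathbf1\in\mathcal A$ for every $x$ in this interval. Let $T_x$ be the tangent cone of $\mathcal M$ at $x\mathbf1$, that is, the set of limits of $(y_j-x\mathbf1)/t_j$ with $y_j\in\mathcal M$ and $t_j\downarrow0$.

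We first show that $T_0$ and $T_{c_1}$ are $k$-dimensional linear subspaces. This is immediate for a $C^1$ manifold.

For a Lipschitz graph with constant $\ell$, each $T_x$ projects onto $P_k$ and lies in the cone $|v^\perp|\le\ell|v^\parallel|$. If $x\ne0$, then $F$ is a diffeomorphism near $x\mathbf1$. By invariance of domain it maps a neighborhood in $\mathcal M$ onto a neighborhood in $\mathcal M$. Consequently

$$T_{f(x)}=f'(x)A\,T_x\qquad(x\ne0). \tag{5}$$

Take $x\in[0,c_1)$ and $v\in T_x$, and apply Eq. (5) along the backward orbit $\psi^n(x)$. Every $A^{-n}v$ lies in the cone, so

$$|\Lambda_{k+1}|^{-n}|v^\perp|\le\ell\,|\Lambda_k|^{-n}|v^\parallel|\quad\text{for all } n.$$

Hence $v^\perp=0$ and $T_x=P_k$. This applies to $x=0$ and $x=-c_2$. Since $f(-c_2)=f(c_2)$, Eq. (5) gives $T_{c_2}=P_k$, and then $T_{c_1}=P_k$.

We now treat both classes together. Let $v\circ w$ denote the sitewise product. For $v\in T_0$, choose $y_j=t_jv+o(t_j)$ in $\mathcal M$. Then

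$$F(y_j)=c_1\mathbf1-r\,t_j^2\,A(v\circ v)+o(t_j^2),$$

so $A(v\circ v)\in T_{c_1}$. Polarization gives

$$A(v\circ w)\in T_{c_1}\qquad\text{for all } v,w\in T_0. \tag{6}$$

By Lemma 1, $T_0$ contains $U$, and hence $\mathbf1$. Taking $w=\mathbf1$ and comparing dimensions gives $T_{c_1}=AT_0$. Equation (6) now says that $T_0$ is closed under sitewise multiplication. It contains $(\cos\vartheta_i)$ and $(\sin\vartheta_i)$, whose products generate all Fourier modes. Therefore $k=N$. ∎

For $v,w\in U$, Eq. (6) uses only points of $\mathcal A$, so it holds for any $C^1$ manifold containing $\mathcal A$. If more than half of the wavenumbers are unstable, every wavenumber is a sum of two unstable ones modulo $N$. In that case $\mathcal A$ lies in no $C^1$ hypersurface, invariant or not. This occurs for Eq. (2) with $r=2.8$, $N=256$ and $\epsilon\le0.49$.

The $C^1$ part of Theorem 1 also holds for the tent map $1-\mu|u|$ on $[-1,1]$, with $1<\mu\le2$ and $\mu|\hat\Lambda_1|>1$. Lemma 1 applies with $L=\mu$ and the contraction $\psi(x)=(1-x)/\mu$. In place of Eq. (6) one obtains $A|v|\in T_{c_1}$. Adding a large multiple of $\mathbf1$ to $v$ gives $T_{c_1}=AT_0$, so $T_0$ is closed under sitewise absolute values. Choose $w\in U$ with distinct components. The vectors $|w-s\mathbf1|$, $s\in\mathbb R$, then span $\mathbb R^N$.

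Thus the decomposition reported for large tent lattices [5,7] cannot correspond to a smooth inertial manifold containing their global attractor.

### B. Lyapunov spectra

The uniform fixed point has the spectrum $\lambda_k=\ln L+\ln|\Lambda_k|$. We show that it maximizes both the leading exponent and the sum of the exponents, whatever the coupling. The proof uses an adapted metric, in the spirit of Leonov's method [15]. At $r=2\sqrt2$ this metric reduces to the classical one that conjugates the map to a tent map.

**Theorem 2.** *There is a constant $C$ such that, for all $u\in Q$ and $n\ge1$,*

$$\|J_n(u)\|\le CL^n,\qquad|\det J_n(u)|\le C\left(L^N|\det A|\right)^n.$$

*Hence every orbit in $Q$ satisfies*

$$\lambda_1\le\ln L,\qquad\sum_{k=1}^N\lambda_k\le\sum_{k=1}^N\left(\ln L+\ln|\Lambda_k|\right), \tag{7}$$

*with equality at $x_*\mathbf1$.*

*Proof.* Define $g(x)=(c_1-x)\,[x+(L-1)c_1]$. It is concave, and it is nonnegative on $[c_2,c_1]$ because $c_2+(L-1)c_1=c_1L(2-L)/4>0$. We have $g(f(x))=rx^2(Lc_1-rx^2)$, and expansion using $r^2=L(L+2)$ gives

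$$L^2g(f(x))-f'(x)^2g(x)=r^2(4-L^2)\,x^2(x-x_*)^2\ge0. \tag{8}$$

Also, $Lc_1-rx^2\ge c_1L(2-L)/4$ on $[c_2,c_1]$. Thus $f'(x)^2\le C_0\,g(f(x))$ there, for some constant $C_0$.

The functions $\sqrt g$ and $\ln g$ are concave, and the rows and columns of $A$ sum to one. For $y\in Q$, Jensen's inequality therefore gives

$$\sum_jA_{ij}\sqrt{g(y_j)}\le\sqrt{g((Ay)_i)},\qquad\prod_ig(y_i)\le\prod_ig((Ay)_i). \tag{9}$$

Start with a perturbation satisfying $|v_i^{(0)}|\le1$. Use the bound involving $C_0$ at the first step, Eq. (8) at each later step, and Eq. (9) after each step. Induction gives

$$|v_i^{(n)}|^2\le C_0L^{2(n-1)}g(u_i^{(n)}),$$

$$\prod_{p=0}^{n-1}\prod_if'(u_i^{(p)})^2\le C_0^NL^{2N(n-1)}\prod_ig(u_i^{(n)}).$$

Since $g$ is bounded, both claims follow. ∎

At $r=2.8$ the bound is $\lambda_1\le0.680$, compared with the elementary bound $\ln\max|f'|\approx1.366$. It is a maximum over all orbits, and does not predict the value near $0.35$ measured in Ref. [8].

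For Eq. (2), factoring the eigenvalues gives $|\hat\Lambda_q|=\beta\,|1-z\zeta|\,|1-\bar z\zeta|$. Here $\zeta=e^{2\pi{\rm i}q/N}$, the constant $z$ satisfies $|z|\le1$, and

$$\beta=\tfrac12\left(1-\epsilon+\sqrt{1-2\epsilon}\right)\ \text{ for }\epsilon\le\tfrac12,\qquad\beta=\tfrac{\epsilon}{2}\ \text{ for }\epsilon\ge\tfrac12.$$

Multiplying over $q$ yields

$$|\det A|=\beta^N|1-z^N|^2\le4\beta^N. \tag{10}$$

For $r=2.8$, $N=256$ and $\epsilon\ge0.42$, we have $\beta\le1/2$ and $4(L/2)^{256}<1$. The sum of the exponents is then negative on every orbit, so the fractal dimension exists and is less than $N$. The set $\mathcal A=F^n(\mathcal A)$ also has zero volume. The obstruction in Theorem 1 is therefore present even when the attractor is thin.

### C. Covariant Lyapunov vectors

We next test domination. We assume that the critical point is not periodic. This holds for every rational $r\in(2,2\sqrt2)$, including $r=2.8$. Indeed, $c_n/c_1$ is an integer polynomial in $r^2/4$ with leading coefficient $\pm1$, so it has no rational root between 1 and 2.

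**Theorem 3.** *Let $r>2$, assume Eq. (3), and suppose $c_n\ne0$ for all $n\ge1$. There is $\gamma>0$ such that, for every $1\le k<N$ and every $\tau\ge1$, some $u\in\mathcal A$ has $J_\tau(u)$ invertible and*

$$\sigma_{k+1}(J_\tau(u))\ge\gamma\,\sigma_k(J_\tau(u)).$$

*In particular, no index is dominated on $\mathcal A$.*

*Proof.* If $|\Lambda_k|=|\Lambda_{k+1}|$, take $u=x_*\mathbf1$. Otherwise work in the orthonormal Fourier basis, ordered so that $A=\mathrm{diag}(\Lambda_1,\dots,\Lambda_N)$.

Multiplication by $\cos(\vartheta_i+\phi)$ is a Hermitian matrix that links wavenumber $q$ to $q\pm1$ with entries $e^{\pm{\rm i}\phi}/2$. The first $k$ wavenumbers form a proper subset of the cycle $\mathbb Z_N$, and hence a union of disjoint arcs. On each arc, $\phi$ can be removed by changing the phases of the basis vectors. The eigenvalues of the leading $k\times k$ block are therefore real and independent of $\phi$.

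Let $s$ be one of them. Choose $\phi$ so that no component of

$$w_i=\cos(\vartheta_i+\phi)-s$$

vanishes. Then $w\in U$, and the matrix $W$ of multiplication by $w$ is invertible but has a singular leading block. In other words, $W$ sends a fast direction into the slow subspace.

Gaussian elimination gives $W=X\Pi Y$, with $X$ lower triangular, $Y$ upper triangular, and $\Pi$ the matrix of a permutation $\pi$. The leading block of $W$ is the product of the three leading blocks. Thus $\pi$ does not preserve $\{1,\dots,k\}$.

Since the $|\Lambda_j|$ are nonincreasing, the matrices $A^nX^{\pm1}A^{-n}$ and $A^{-n}Y^{\pm1}A^n$ are bounded for $n\ge0$. Hence, for $0\le n\le\tau$, the singular values of $A^nWA^{\tau-n}$ agree with the sorted numbers

$$a_j(n)=|\Lambda_{\pi(j)}|^n\,|\Lambda_j|^{\tau-n}$$

up to a factor $K$ that is independent of $n$ and $\tau$.

The $k$ largest $a_j$ have labels $\{1,\dots,k\}$ at $n=0$ and labels $\pi^{-1}\{1,\dots,k\}$ at $n=\tau$. These sets differ. Changing $n$ by one multiplies each $a_j$ by a factor between $|\Lambda_N|$ and $|\Lambda_N|^{-1}$. If the ratio of the $(k+1)$th largest number to the $k$th were below $|\Lambda_N|^2$ for every $1\le n\le\tau$, the set of leading labels could never change. Thus some $n\ge1$ satisfies

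$$\frac{\sigma_{k+1}}{\sigma_k}\left(A^nWA^{\tau-n}\right)\ge\frac{|\Lambda_N|^2}{K^2}. \tag{11}$$

Now take the orbits of Lemma 1 for this $w$. Since $x_p\ne0$ for $p\ne0$,

$$t^{-1}J_\tau\!\left(u^{(n-\tau)}(t)\right)\longrightarrow b\,A^nWA^{\tau-n}\qquad(t\to0),$$

where $b$ is a nonzero scalar. For small $t\neq0$ the Jacobian is invertible, and its singular value ratio is at least half the bound in Eq. (11). Taking the minimum over $k$ gives $\gamma$. ∎

For $r<2$ we have $c_2>0$, so no site on the attractor is ever critical. The tangent space then does split. The proof uses the known positivity of odd-order minors for cyclic nearest-neighbor systems [16].

**Theorem 4.** *Consider Eq. (2) with $r<2$ and $\epsilon<1/2$. An index $k<N$ is dominated on $\mathcal A$ if and only if it is odd. If $k$ is odd and*

$$(r^2/2)^{k+1}\Lambda_1\cdots\Lambda_{k+1}<1, \tag{12}$$

*there is a $C^1$ invariant manifold of dimension $k$.*

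*Proof.* For even $k$ we have $\Lambda_k=\Lambda_{k+1}$, so Eq. (4) fails at $x_*\mathbf1$.

For odd $k$, write $A=GG^T$, where $G=\alpha_+I+\alpha_-\Sigma$, the matrix $\Sigma$ is the cyclic shift, and $\alpha_\pm=(1\pm\sqrt{1-2\epsilon})/2>0$. Consider $\wedge^kG$, the matrix of $k\times k$ minors, which is indexed by sets of $k$ sites. The only reordering sign in its expansion occurs when site $N$ moves to site 1, and this sign is $(-1)^{k-1}=1$. Thus all entries are nonnegative.

The diagonal entries are positive. So are the entries that advance one element of a set to a vacant site, and these moves connect all the sets. It follows that some power of $\wedge^kA=(\wedge^kG)(\wedge^kG)^T$ is strictly positive.

Let $\Omega$ be the compact space of two-sided sequences of diagonal matrices $D_n$ with entries in $[-2rc_1,-2rc_2]$. For a suitable fixed length, products of $-\wedge^k(AD_n)$ have entries bounded above and below by positive constants. By Birkhoff's theorem [17], such matrices uniformly contract the projective metric on the positive cone. The columns of long products therefore become parallel exponentially fast.

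The ratio of the second to the first singular value of these products is the ratio $\sigma_{k+1}/\sigma_k$ for the product of the $AD_n$. This proves Eq. (4) on $\Omega$, and hence on $\mathcal A$. By Ref. [13], there is a continuous dominated splitting $E^{\rm f}\oplus E^{\rm s}$ over $\Omega$.

For a product of length $n$, we have $\sigma_{k+1}^{k+1}\le\sigma_1\cdots\sigma_{k+1}$. The latter is at most the $n$th power of the left side of Eq. (12). Thus $E^{\rm s}$ is uniformly contracted, and every bounded complete solution of $z_{n+1}=AD_nz_n$ lies in $E^{\rm f}$.

We now use the theorem of Bonatti and Crovisier [18]. Suppose a compact invariant set of a diffeomorphism has a dominated splitting with $E^{\rm s}$ uniformly contracted. If each strong stable leaf meets the set only once, then the set lies in the interior of a locally invariant $C^1$ manifold tangent to $E^{\rm f}$. Here $F$ agrees near $Q$ with a diffeomorphism of $\mathbb R^N$, since $f'<0$ on $[c_2,c_1]$.

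To check the hypothesis, take distinct $u,\tilde u\in\mathcal A$. The difference $z_n$ of their complete orbits is bounded. It solves $z_{n+1}=AD_nz_n$ with

$$D_n=-r\,\mathrm{diag}\left(u^{(n)}+\tilde u^{(n)}\right),$$

which is a sequence in $\Omega$. Hence $z_n$ lies in the fast subspace of this sequence.

If the two points shared a strong stable leaf, their orbits would converge. By continuity, the direction of $z_n$ would approach $E^{\rm f}(u^{(n)})$. Tangency to the leaf would also make it approach $E^{\rm s}(u^{(n)})$. This contradicts the uniform angle between these subspaces. ∎

For example, take $N=256$ and $0.42\le\epsilon<1/2$. By Eq. (10), condition (12) holds with $k=255$ for every $r<2$. A lower-dimensional $C^1$ invariant manifold then exists for all $r<2$ and for no $r\in(2,2\sqrt2)$.

Lastly, we consider typical orbits. Add independent noise to every site after each step of Eq. (2), with $\epsilon<1$. The interval $\mathcal I=[-1/\sqrt2,1/\sqrt2]$ satisfies $f(\mathcal I)=[-c_1,c_1]$. We allow two kinds of noise that keep the state in $\mathcal I^N$:

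1. Uniform noise on $(-\eta,\eta)$, with $0<\eta\le1/\sqrt2-c_1$.
2. Gaussian noise of any positive variance, with the result reduced modulo the length of $\mathcal I$.

In both cases the Jacobian is unchanged. The transition density $p(u,u')$ is bounded and lower semicontinuous.

Call site $i$ *near-critical* if the noise density allows its next value to be zero. For uniform noise this means $|F_i(u)|<\eta$, and for Gaussian noise it always holds. In a given ergodic stationary state, let $m$ be the largest number of sites that are simultaneously near-critical with positive probability.

**Theorem 5.** *For every $k$ with $N-m<k<N$, either $\lambda_k=\lambda_{k+1}$ or*

$$\liminf_{\theta\downarrow0}\frac{\mathrm{Prob}(\theta_k<\theta)}{\theta}>0.$$

*For Gaussian noise this holds at every index $1\le k<N$.*

*Proof.* Bounded densities make $\ln|u_i|$ integrable, so the two-sided Oseledets theorem applies. Assume $\lambda_k>\lambda_{k+1}$.

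Let the columns of $V$ be a basis of $E^{\rm f}$ at time 0. Let the columns of $R$ be a basis of $(A^{-1}E^{\rm s})^\perp$, with $E^{\rm s}$ taken at time 1. Both can be chosen as functions of the states other than $u=u^{(0)}$. With $D=\mathrm{diag}(u)$, the projection onto the fast subspace along the slow one at time 0 is

$$P=V(R^TDV)^{-1}R^TD.$$

The Cauchy–Binet formula gives

$$Z(u):=\det(R^TDV)=\sum_{|S|=k}R_SV_S\prod_{i\in S}u_i,$$

where $R_S$ and $V_S$ are the minors on the rows $S$. Since $\|P\|=1/\sin\theta_k$ and $P_{ii}=u_i\,\partial_iZ/Z$, we have

$$\sin\theta_k\le\frac{|Z|}{|u_i\,\partial_iZ|}. \tag{13}$$

We will show that $Z$ has a simple zero within reach of the noise.

*Step 1: almost surely, all $V_S$ and $R_S$ are nonzero.* Fix a nonzero $\omega\in\wedge^k\mathbb R^N$. Let $\mathcal V_n$ be the span of

$$\wedge^k(D_nAD_{n-1}\cdots AD_0)\,\omega$$

over all invertible diagonal $D_j$. It contains $(\wedge^kA)\mathcal V_{n-1}$, so its dimension is nondecreasing in $n$.

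Suppose $\dim\mathcal V_{n+1}=\dim\mathcal V_n$. Then $\mathcal V_{n+1}=(\wedge^kA)\mathcal V_n$, so $\mathcal V_n$ is invariant under the action of every invertible diagonal $D$ and every $A^{-1}DA$. The Lie algebra of matrices preserving $\mathcal V_n$ thus contains the diagonal matrices and each $A^{-1}e_je_j^TA$.

Commutators with diagonal matrices separate the off-diagonal entries. The algebra therefore contains $e_le_h^T$ whenever $(A^{-1})_{lj}A_{jh}\ne0$ for some $j$. Choose $s$ with $(A^{-1})_{l,l+s}\ne0$. Since $A_{jj}$ and $A_{j,j+1}$ are nonzero, we obtain $e_le_{l+s}^T$ and $e_le_{l+s+1}^T$ for all $l$. Steps of size $s$ and $s+1$ connect the ring, so commutators generate all matrices.

The full matrix Lie algebra acts irreducibly on $\wedge^k\mathbb R^N$, so $\mathcal V_n$ is the whole space. The dimension therefore increases strictly until it is full.

It follows that, for large $n$, each minor of the $n$-step image of any fixed $k$-plane is a nonzero polynomial in the intervening site values. These values have a joint density conditional on the other states. Applying this to the fast subspace at time $-n$ gives $V_S\ne0$ almost surely. The same argument with the transposed future Jacobians gives $R_S\ne0$.

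*Step 2: the noise can reach a state with $m$ critical sites.* Conditional on all other states, $u$ has density proportional to $p(u^{(-1)},u)\,p(u,u^{(1)})$. By the definition of $m$, with positive probability $p(u^{(-1)},x)>0$ for some $x$ that vanishes exactly on a set $B$ of $m$ sites.

The set $\{y:p(x,y)>0\}$ is open and nonempty. By lower semicontinuity, the two-step density from $u^{(-1)}$ is positive on it. Hence, with positive probability, the conditional density of $u$ is bounded below near such a point $x$.

*Step 3: $Z$ has a simple zero near $x$.* Put $u_i=tz_i$ on $B$ and $u_i=x_i$ elsewhere. Let $d=k-(N-m)$, so that $1\le d\le m-1$. By Step 1,

$$Z=t^d\,[H(z)+O(t)],$$

where $H$ is a sum of all squarefree monomials of degree $d$, each with a nonzero coefficient.

Fix $i\in B$ and write $H=z_iH_1+H_0$. Neither $H_1$ nor $H_0$ vanishes identically. Choose the other variables so that both are nonzero. Then $z_i=-H_0/H_1$ is a nonzero simple root, and it persists for small $t$.

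Thus there are points arbitrarily near $x$ where $Z=0$ and $u_i\,\partial_iZ\ne0$. By Eq. (13), the event $\theta_k<\theta$ contains a layer of thickness proportional to $\theta$ around this part of the hypersurface $Z=0$. Step 2 and Fatou's lemma complete the proof. ∎

Transient modes that are isolated singly or in pairs require a splitting at $k=N-1$ or $k=N-2$. Three simultaneously near-critical sites are enough to exclude both.

## IV. Conclusion

We have shown that the absence of a decomposition observed in Ref. [8] is an exact property of the global attractor. At $r=2.8$ it holds for every $N\ge10$ and every invertible diffusive coupling. The cause is the fold. Near the critical state, the map multiplies patterns site by site. This forces the tangent space of an invariant manifold to contain every Fourier mode, and it mixes fast and slow directions at every index.

For diffusion strengths below $1/2$, Theorems 3 and 4 also identify when the tangent space over the global attractor splits. Apart from the countably many values of $r$ with a periodic critical point, it does so exactly when that attractor contains no critical site.

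Several questions remain open. The proofs of Theorems 1 and 3 use only the unstable manifold of $x_*\mathbf1$, so they apply to any Lyapunov stable attractor that contains this point. We have not proved that the noise-free attractor sampled in Ref. [8] contains it. Theorem 5 covers typical orbits, but its lower bound is not uniform in the lattice size or the noise strength. Finally, Theorem 1 does not cover Lipschitz manifolds that are not graphs over the leading modes.

## Data Availability

No simulations were performed and no data were generated.
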